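# Short proofs of Oliveira's random context theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliveira proved that a stationary finite-alphabet process has a random context representation if and only if it is almost surely continuous, and that there is then a unique minimal representation. We give a half-page proof, which also extends to countable alphabets. We then prove his oracle inequality and consistency theorem for the same estimator. One Chernoff bound and a plain union bound replace his refined Freedman inequality and peeling argument, and the constant in the oracle inequality drops from $8+2\sqrt2$ to $4$.

## 1. The theorems

Let $X=(X_i)_{i\in\mathbb Z}$ be a stationary process on a finite alphabet $A$. Write
$$W_k=X_{-k}^{-1},\qquad \mathcal F=\sigma(X_{-\infty}^{-1}),\qquad \pi(w)=\mathbb P(W_{|w|}=w).$$
Let $S$ be the set of finite words with $\pi(w)>0$, including the empty word. Write $v\succeq w$ if $w$ is a suffix of $v$. For $w\in S$ put $p(a|w)=\mathbb P(X_0=a\mid W_{|w|}=w)$ and
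$$p_-(a|w)=\inf_{v\in S,\ v\succeq w}p(a|v),\qquad b(w)=1-\sum_a p_-(a|w),$$
$$\operatorname{ct}(w)=\sup_{v\in S,\ v\succeq w}d_{\rm TV}\big(p(\cdot|w),p(\cdot|v)\big).$$
Here $d_{\rm TV}(p,p')=\sum_a(p(a)-p'(a))_+$. For $w\notin S$, define $p_-$ and $b$ by using the longest suffix of $w$ in $S$. The minorant $p_-(a|w)$ can only increase when $w$ is extended to the left.

The process is **almost surely continuous** if $\operatorname{ct}(W_k)\to0$ a.s.

A **random context representation** (RCR) is a stationary process $(X_i,K_i)_{i\in\mathbb Z}$, with $K_i\in\{0,1,\dots,\infty\}$ and first coordinate a copy of $X$, such that

* **(R1)** $K_0<\infty$ a.s.;
* **(R2)** $\mathbb P(X_0=a,K_0\le k\mid\mathcal F)=\mathbb P(X_0=a,K_0\le k\mid W_k)$ a.s., for all $a,k$.

By the tower property, (R2) says exactly that its left side is a.s. a function of $W_k$.

The main theorem of [O] is the following.

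**Theorem 1 (characterization).** *$X$ has an RCR if and only if it is almost surely continuous. In that case it has an RCR such that, for all $a,k$,*
$$\mathbb P(X_0=a,\,K_0\le k\mid\mathcal F)=p_-(a|W_k)\quad\text{a.s.}\tag{1}$$
*Every RCR $(X_i,\tilde K_i)$ satisfies, for all $k$,*
$$\mathbb P(\tilde K_0\le k\mid\mathcal F)\le\mathbb P(K_0\le k\mid\mathcal F)\quad\text{a.s.}\tag{2}$$
*If equality holds a.s. in (2), then $\tilde K_0$ also satisfies (1).*

The two main statistical theorems of [O] concern the following estimator. Fix $n\ge1$ and $\delta\in(0,1)$, and set
$$t=\ln\frac{|A|(14+2\log_2n)(1+n^2/2)}{\delta}.$$
Let $N(w)$ count the indices $i$ with $|w|\le i\le n-1$ and $X_{i-|w|+1}^i=w$. Let $N(w,a)$ count those for which also $X_{i+1}=a$. Define
$$R(a|w)=\frac{N(w,a)+2\sqrt{t\,N(w,a)}+(2+\sqrt2)\,t}{N(w)},\qquad u(a|w)=\min_{v\succeq w}R(a|v),$$
with $R(a|w)=1+1/|A|$ when $N(w)=0$. In the terms of [O], $R$ is the empirical probability plus its confidence radius, and $u=\hat p_{n,\delta,-}$.

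For an infinite past $x$, put $u_k=u(\cdot|x_{-k}^{-1})$ and $u_{-1}=0$. These vectors increase coordinatewise, and $u_n$ has total mass greater than $1$. Let $h$ be the first index at which the mass is at least $1$. The estimate $\hat P_n(\cdot|x)$ is the unique probability vector on the segment from $u_{h-1}$ to $u_h$. The estimated conditional distribution function of $K_0$ is $\hat F_n(k|x)=\min\{1,\sum_a u_k(a)\}$.

As in [O], define for every past $x$ the probability vector
$$p(a|x)=\lim_k\Big(p_-(a|x_{-k}^{-1})+b(x_{-k}^{-1})/|A|\Big).$$
It dominates every $p_-(\cdot|x_{-k}^{-1})$. If $X$ is almost surely continuous, letting $k\to\infty$ in (1) shows that it is a version of the conditional law of $X_0$ given the past.

**Theorem 2 (oracle inequality).** *For any stationary $X$, with probability at least $1-\delta$, for all pasts $x$,*
$$d_{\rm TV}\big(p(\cdot|x),\hat P_n(\cdot|x)\big)\le\inf_{L\ge0}\left\{b(x_{-L}^{-1})+4\sqrt{\frac{|A|\,t}{N(x_{-L}^{-1})}}\right\}.\tag{3}$$
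*A term with $N(x_{-L}^{-1})=0$ is read as $+\infty$.*

**Theorem 3 (strong consistency).** *Let $X$ be ergodic and almost surely continuous. Take $\delta=\delta_n$ with $\sum_n\delta_n<\infty$ and $\ln(1/\delta_n)/n\to0$. There is a set $T$ of pasts, of probability one, such that almost surely, for all $x\in T$ and all $k$,*
$$\hat F_n(k|x)\to1-b(x_{-k}^{-1})=\mathbb P(K_0\le k\mid X_{-\infty}^{-1}=x),\qquad d_{\rm TV}\big(p(\cdot|x),\hat P_n(\cdot|x)\big)\to0.$$

## 2. Previous work and what is new

Kalikow [K] characterized uniformly continuous transition probabilities by a look-back distance independent of the past; see [BGK] for larger alphabets. Decompositions built from minorants appear in [CFF] and, for certain discontinuous kernels, in [GG].

Theorems 1–3 are due to Oliveira [O], with $8+2\sqrt2$ in place of $4$. His are the only earlier proofs I know. Later papers quote his characterization [FGP] and reuse his martingale inequality [OT]. The related concentration arguments in [BO] and [AD] also center empirical frequencies at random averages of conditional probabilities, as he does.

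**Theorem 1.** The proof in [O] uses three propositions, two lemmas and a closing argument. It treats the two implications separately, and uses martingale convergence to identify the limit of the minorants.

We use one fact: $p_-(a|W_k)$ is the largest function of $W_k$ lying below $\mathbb P(X_0=a\mid\mathcal F)$. In the language of [BCJ], it is a conditional essential infimum. We then run Oliveira's construction of $K$ for *every* stationary process, allowing $K=\infty$. Formula (1), minimality and uniqueness follow before continuity is mentioned, and both implications reduce to whether this one variable is finite. The limit of the minorants never has to be identified. The inequality that finishes the proof is Oliveira's Proposition 1, which we obtain in one line by comparing a supremum of sums with a sum of suprema.

**Theorems 2 and 3.** Here the method changes. Oliveira controls two-sided deviations from a random centering. To do so he proves a refinement of Freedman's inequality [F] and peels over the quadratic variation.

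We show that the one-sided bound $p_-\le u$ is all that is needed. Because $p_-(a|w)$ is deterministic, Chernoff's elementary method proves this bound. The random centering, the second tail, the quadratic variation, Freedman's inequality and the peeling all disappear. We keep the idea of charging a word in the union bound only when it occurs, which [O] credits to Morvai and Weiss [MW].

No result of these papers is used below.

## 3. Proof of Theorem 1

Let $X$ be any stationary process. Fix any version $g(a|x)$ of the conditional law of $X_0$ given $X_{-\infty}^{-1}=x$, and write $g_a=g(a|X_{-\infty}^{-1})$.

**The minorant.** For any $[0,1]$-valued function $f$ of $W_k$,
$$f\le g_a\ \text{ a.s.}\quad\Longleftrightarrow\quad f\le p_-(a|W_k)\ \text{ a.s.}\tag{4}$$
Indeed, each side asserts that $\mathbb E[f\mathbf 1_B]\le\mathbb P(B\cap\{X_0=a\})$. The left side asserts it for all $B\in\mathcal F$. The right side, by the definition of $p_-$, asserts it for all cylinders $B=\{W_\ell=v\}$ with $\ell\ge k$. Finite disjoint unions of these cylinders form an algebra generating $\mathcal F$, so the monotone class theorem gives (4).

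**The construction.** Let $(U_i)$ be i.i.d. uniform on $[0,1]$ and independent of $X$. With $\inf\emptyset=\infty$, set
$$K_i=\inf\big\{k\ge0:\ U_i\,g(X_i|X_{-\infty}^{i-1})\le p_-(X_i|X_{i-k}^{i-1})\big\}.$$
The rule commutes with the shift, so $(X_i,K_i)$ is stationary. Since $p_-(a|W_k)$ increases with $k$,
$$\mathbb P(X_0=a,K_0\le k\mid\mathcal F)=g_a\,\mathbb P\big(U_0g_a\le p_-(a|W_k)\mid\mathcal F\big)=\min\{g_a,\,p_-(a|W_k)\}.$$
By (4) the minimum is $p_-(a|W_k)$. So (1) holds, and with it (R2).

**Minimality and uniqueness.** For any RCR, $\mathbb P(X_0=a,\tilde K_0\le k\mid\mathcal F)$ is a function of $W_k$ and is at most $g_a$. By (4) it is at most $p_-(a|W_k)$. Summing over $a$ gives (2), and equality of the sums forces equality of every term.

**Finiteness.** If $K_0<\infty$ a.s., we have built an RCR. Conversely, if any RCR exists, (2) forces $K_0<\infty$ a.s. By (1), $\mathbb P(K_0>k\mid\mathcal F)=b(W_k)$. Hence an RCR exists if and only if $b(W_k)\to0$ a.s.

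For $w\in S$, with $v$ ranging over the words of $S$ with $v\succeq w$, the definitions read
$$\operatorname{ct}(w)=\sup_v\sum_a\big(p(a|w)-p(a|v)\big)_+,\qquad b(w)=\sum_a\sup_v\big(p(a|w)-p(a|v)\big)_+.\tag{5}$$
So $\operatorname{ct}\le b\le|A|\operatorname{ct}$, and $b(W_k)\to0$ if and only if $\operatorname{ct}(W_k)\to0$. ∎

## 4. Proofs of Theorems 2 and 3

We discard the null event on which some word outside $S$ occurs in $X$.

**Lemma.** *With probability at least $1-\delta$, we have $p_-(a|w)\le u(a|w)$ for all words $w$ and all $a\in A$.*

*Proof.* Fix $w\in S$ and $a\in A$ with $q:=p_-(a|w)>0$. Fix also integers $j,r$ with $|w|\le j\le n-1$ and $1\le r\le n$. Let $B(w,a,j,r)$ be the event that the first occurrence of $w$ in the sample ends at $j$, that $N(w)=r$, and that
$$rq-N(w,a)\ge\sqrt{3trq}.$$
Put $I_i=\mathbf 1\{X_{i-|w|+1}^i=w\}$, $\lambda=\sqrt{3t/(rq)}$ and
$$Z=I_j\prod_{i=j}^{n-1}\exp\Big(I_i\big[q(\lambda-\lambda^2/2)-\lambda\mathbf 1\{X_{i+1}=a\}\big]\Big).$$
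When $I_i=1$, the word $X_1^i$ extends $w$, so by stationarity $\mathbb P(X_{i+1}=a\mid X_1^i)=p(a|X_1^i)\ge q$. On that event,
$$\mathbb E\big[e^{-\lambda\mathbf 1\{X_{i+1}=a\}}\mid X_1^i\big]\le1-q(1-e^{-\lambda})\le e^{-q(\lambda-\lambda^2/2)},$$
because $1-e^{-\lambda}\ge\lambda-\lambda^2/2$. Thus the $i$th factor of the product has conditional mean at most $1$ given $X_1^i$. Removing the factors from last to first gives $\mathbb EZ\le\mathbb EI_j=\pi(w)$.

On $B(w,a,j,r)$ we have
$$\ln Z=\lambda\big(rq-N(w,a)\big)-rq\lambda^2/2\ge3t/2.$$
By Markov's inequality, this event has probability at most $\pi(w)e^{-3t/2}$. Now $\sum_{|w|<n}\pi(w)=n$, there are at most $|A|n^2$ triples $(a,j,r)$, and $e^t\ge|A|n^2/\delta$. So the union of all these events has probability at most
$$|A|\,n^3e^{-3t/2}\le\delta.$$

Suppose none of them occurs. Take any $w$ with $N(w)>0$ and any $a$, and write $s=N(w,a)$ and $\mu=N(w)p_-(a|w)$. Then
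$$\mu\le s+\sqrt{3t\mu},\tag{6}$$
trivially so if $\mu=0$. It follows that $\sqrt\mu\le\sqrt s+\sqrt{3t}$: this is clear if $\mu\le s$, and otherwise we divide (6) by $\sqrt\mu$. Substituting back into (6),
$$\mu\le s+\sqrt{3ts}+3t\le N(w)R(a|w).$$
Hence $p_-(a|w)\le R(a|w)$. This also holds when $N(w)=0$, since then $R(a|w)>1$. Finally, for every $v\succeq w$ we get $p_-(a|w)\le p_-(a|v)\le R(a|v)$. Minimizing over $v$ proves the lemma. ∎

**Proof of Theorem 2.** Work on the event of the Lemma. Fix $x$ and $L$, and let $w=x_{-L}^{-1}$ and $y=\sqrt{|A|t/N(w)}$. We may assume $y\le1/4$, since otherwise $4y>1$. Abbreviate $p=p(\cdot|x)$, $\hat P=\hat P_n(\cdot|x)$ and $m=p_-(\cdot|w)$.

Since $m\le p$ and $m\le u_L$, we have coordinatewise
$$(p-\hat P)_+\le(p-m)+(u_L-\hat P)_+.$$
Since $u_{h-1}\le\hat P\le u_h$, either $u_L\le\hat P$ or $u_L\ge\hat P$. In both cases $\sum_a(u_L(a)-\hat P(a))_+=\big(\sum_au_L(a)-1\big)_+$. Therefore
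$$d_{\rm TV}(p,\hat P)\le b(w)+\Big(\sum_au_L(a)-1\Big)_+.$$
By Cauchy–Schwarz and $\sum_aN(w,a)=N(w)$,
$$\sum_au_L(a)\le\sum_aR(a|w)\le1+2y+(2+\sqrt2)y^2\le1+4y.\tag{7}$$
This proves (3). ∎

**Proof of Theorem 3.** Let $T$ be the set of pasts $x$ whose finite suffixes all lie in $S$ and for which $b(x_{-k}^{-1})\to0$. By Section 3, $T$ has probability one.

By Borel–Cantelli, almost surely the conclusion of the Lemma, and hence (3), holds for all large $n$. By the ergodic theorem, almost surely $N(v)/n\to\pi(v)$ and $N(v,a)/n\to\pi(v)p(a|v)$ for all $v\in S$ and $a\in A$. As $t/n\to0$, it follows that $R(a|v)\to p(a|v)$. So for every $w\in S$,
$$p_-(a|w)\le\liminf_nu(a|w)\le\limsup_nu(a|w)\le\inf_{v\in S,\ v\succeq w}p(a|v)=p_-(a|w).$$
Summing over $a$ gives the limit of $\hat F_n$. For $x\in T$ and each fixed $L$, (3) gives
$$\limsup_nd_{\rm TV}\big(p(\cdot|x),\hat P_n(\cdot|x)\big)\le b(x_{-L}^{-1}).$$
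Now let $L\to\infty$. ∎

## 5. Complements

**Theorem 1 holds for countable alphabets.** In the proof of (4), use the algebra $\bigcup_\ell\sigma(W_\ell)$, whose members are countable disjoint unions of cylinders. The only other use of finiteness was the bound $b\le|A|\operatorname{ct}$. In its place, (5) gives $b(w)\le\sum_a\min\{p(a|w),\operatorname{ct}(w)\}$. If $X$ is almost surely continuous, dominated convergence then yields
$$\mathbb P(K_0>k)=\mathbb E\,b(W_k)\le\sum_a\min\big\{\mathbb P(X_0=a),\ \mathbb E\operatorname{ct}(W_k)\big\}\longrightarrow0.$$

**The confidence radius.** In the arXiv version of [O], the last step of the proof of Lemma 4 passes from $|x-y|\le2\sqrt{\alpha x}+\alpha$ to $|x-y|\le2\sqrt{\alpha y}+(2+\sqrt2)\alpha$. This fails at $y=0$, $x=4\alpha$; the computation there gives $3+2\sqrt2$ in place of $2+\sqrt2$. Section 4 shows that the theorems nevertheless hold for the estimator as printed.

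**The empty word.** We followed the displayed definition of the counts in [O], which gives $N(w)=n$ for the empty word. The sentence after that display gives $n-1$. Our results hold under that reading too. Theorem 2 is then vacuous for $n=1$. For $n\ge2$ the change only increases $R$, so the Lemma stands. Since $1/(n-1)\le y^2$, the bound (7) for the empty word becomes $1+y^2+2y\sqrt{1+y^2}+(2+\sqrt2)y^2$, which is still at most $1+4y$ for $y\le1/4$.

**Renewal processes.** Oliveira's application to renewal processes uses the estimator only through Theorem 2. We do not reprove it.
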